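\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact encoding of geometry in spin-$\tfrac12$ correlations\\ and the threshold of quantum space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ansel's model of emergent gravity, $N$ spins encode the geodesic distances between $N$ points through the postulate $C_{nk}^2=\alpha e^{-\sigma(x_n,x_k)/\eps^2}$. Numerical fits with a few spins suggested that this is possible up to a threshold density. This paper determines the threshold and constructs pure states that satisfy the postulate exactly. There is a transition at $\alpha=1/4$. Consider random points on a closed $d$-dimensional manifold of unit diameter. For $\alpha>1/4$, outside a discrete set of values, the threshold is $N\asymp\eps^{-d(m-1)/m}$, with an explicit integer $m=m(\alpha)$. For $\alpha<1/4$ and an analytic metric, it is $N=\alpha^{-1}\exp(\Theta(\eps^{-2}))$, and every configuration below this size can be encoded. At fixed $\eps$, the conjectured law $C_{nk}\sim1/\sqrt N$ is proved on every closed manifold. It fails in Euclidean space, where there is no threshold for $\alpha\le1/4$.
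\end{abstract}

\tableofcontents

\section{Introduction}

Several approaches to quantum gravity recover space from the correlations of a quantum state. Cao, Carroll and Michalakis use mutual information~\cite{CCM}, and Feller and Livine use Ising correlations on spin networks~\cite{FL}. Any such dictionary raises an existence question, since the correlations required by a geometry need not be those of any state.

Ansel~\cite{Ansel} proposed a dictionary explicit enough for this question to be precise. A spin-$\tfrac12$ is attached to each of $N$ points spread uniformly over a manifold $\Sigma$. With $X_n,Y_n,Z_n$ the Pauli matrices of spin $n$, and $C_{nk}$ the mean value of $\hat C_{nk}=\tfrac12(X_nX_k+Y_nY_k)$, the postulate is
\begin{equation}\label{eq:post}
C_{nk}^2=\alpha\,e^{-\sigma(x_n,x_k)/\eps^2}\qquad(n\ne k).
\end{equation}
Here $\sigma$ is half the squared geodesic distance, $\eps$ is a length of Planck order, and $\alpha>0$ is an amplitude. In~\cite{Ansel}, states fitting Eq.~\eqref{eq:post} are found numerically for small $N$. The fit fails at high density, which is interpreted as a minimal scale for classical geometry. The threshold is conjectured to lie at $C_{nk}\approx1/\sqrt N$, and its dependence on $\alpha$ is left open. I know of no later treatment of this problem.

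The closest mathematical results concern the geodesic Gaussian kernel. On a complete manifold, it is positive definite for all widths only in the Euclidean case~\cite{FLH}. It is positive definite for no width on the circle~\cite{DMO}, on closed manifolds that are not simply connected~\cite{Li}, and on compact symmetric spaces~\cite{DMOS}. These results do not decide when Eq.~\eqref{eq:post} is solvable. The postulate leaves the signs of the $C_{nk}$ free and does not constrain the diagonal. Moreover, spins are bounded, and positive definiteness does not ensure realizability by bounded variables~\cite{EL}.

The following results are proved here. (i) For $\alpha>1/4$, encoding stops while the points are still much farther apart than $\eps$ on average, with an exponent that is a step function of $\alpha$. (ii) For $\alpha<1/4$, a closed analytic geometry can be encoded exactly at densities exponentially large in $\eps^{-2}$, and this order is optimal. (iii) At fixed $\eps$, the $1/\sqrt N$ law holds on every closed manifold and fails in Euclidean space. The main new ingredient is Theorem~\ref{th:field}: up to an exponentially small error, the geodesic Gaussian is the covariance of a random field of modulus at most $1+o(1)$.

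Sec.~\ref{sec:convex} turns the postulate into a convex problem. Secs.~\ref{sec:large} and~\ref{sec:small} treat large and small amplitudes, Sec.~\ref{sec:dense} treats the dense limit, and Sec.~\ref{sec:concl} concludes. Three longer proofs are given in the appendices.

\section{From spin correlations to a convex problem}\label{sec:convex}

Unless stated otherwise, $\Sigma$ is a closed connected smooth Riemannian manifold of dimension $d\ge1$, with geodesic distance $\ell$. Lengths are measured in units of its diameter, and $0<\eps\le1$. A \emph{sample} consists of $N$ independent points drawn from the normalized volume. Put
\[
K(x,y)=e^{-\ell(x,y)^2/4\eps^2},\qquad K_{nk}=K(x_n,x_k).
\]
A state \emph{encodes} the points if it satisfies Eq.~\eqref{eq:post}, that is, if $C_{nk}=\pm\sqrt\alpha K_{nk}$ for all $n\ne k$.

Let $Q_N$ be the set of arrays $(C_{nk})_{n\ne k}$ produced by density matrices, and $S_N\subset Q_N$ the set produced by separable ones. Arrays are viewed as symmetric matrices with zero diagonal. A kernel defines an array by its values at the pairs $(x_n,x_k)$, $n\ne k$. Both sets are convex and contain $0$. Hence $sQ_N+tQ_N=(s+t)Q_N$ for $s,t\ge0$, and likewise for $S_N$. Also, points that can be encoded at one amplitude can be encoded at every smaller one. Finally,
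\begin{equation}\label{eq:psd}
I+C\succeq0\qquad(C\in Q_N),
\end{equation}
because $t^T(I+C)t=\tfrac12\langle(\sum t_nX_n)^2+(\sum t_nY_n)^2\rangle$ for real $t$.

Let $\B$ be the class of kernels $\E f(x)\overline{f(y)}$, where $f$ is a complex random field with $|f|\le1$. It is closed under mixtures and pointwise products. By Bochner's theorem, it contains every continuous positive definite function $G(x-y)$ on a Euclidean space with $G(0)\le1$.

\begin{lemma}\label{lem:tools}
An array $M$ belongs to $S_N$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M=L/2$ with $L\in\B$ real;
\item[(b)] $\sum_k|M_{nk}|\le1/4$ for every $n$;
\item[(c)] $|M_{nk}|\le1/2$ and $\|\sin(\pi M)\|\le1$, where the sine is taken entrywise and $\|\cdot\|$ is the operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give spin $n$ the Bloch vector $(\operatorname{Re}f(x_n),\operatorname{Im}f(x_n),0)$, and average this product state over $f$.

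(b) Go through the pairs in turn. Assign to $\{n,k\}$ a subset of $[0,1]$ of measure $2|M_{nk}|$, disjoint from the subsets already assigned to pairs containing $n$ or $k$. The row bound leaves enough room. For $t$ uniform in $[0,1]$, the pairs whose subset contains $t$ form a matching. Put each matched pair in the equal mixture of the two $X$-basis states with $X_nX_k=\sgn M_{nk}$, and leave the other spins maximally mixed. Matched pairs have correlation $\tfrac12\sgn M_{nk}$ and all other pairs have correlation $0$. The average over $t$ is $M$.

(c) This is the inversion of the arcsine law used by Krivine~\cite{Krivine}. A centered Gaussian vector $g$ with covariance $I+\sin(\pi M)$ satisfies $\E\sgn g_n\sgn g_k=\frac2\pi\arcsin\sin(\pi M_{nk})=2M_{nk}$. Apply the construction in (a) to $\sgn g$.
\end{proof}

The model uses pure states. The next lemma, proved in Appendix~\ref{app:pure}, supplies them without auxiliary spins.

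\begin{lemma}\label{lem:pure}
For each $\delta\in(0,1)$ there is $N_0$ such that, for $N\ge N_0$, every array in $(1-\delta)Q_N$ is produced by a pure state of the $N$ spins.
\end{lemma}

\section{Large amplitude: a threshold set by monogamy}\label{sec:large}

For $m\ge2$ define
\[
\gamma_m=\frac{\lfloor m^2/4\rfloor}{\binom m2},\qquad
\gamma_2=1,\quad\gamma_3=\gamma_4=\tfrac23,\quad\gamma_5=\gamma_6=\tfrac35,\ \dots
\]
and set $\gamma_1=\infty$. The sequence is nonincreasing and tends to $1/2$ from above. The Dicke state of $m$ spins with $\lfloor m/2\rfloor$ excitations has $C_{nk}=\gamma_m$ for all pairs. It maximizes the sum of the $\hat C_{nk}$, a standard fact about collective spins (see, e.g.,~\cite{Toth}). The freedom of signs does not improve on it.

\begin{lemma}\label{lem:mono}
No state of $m\ge2$ spins has $|C_{nk}|>\gamma_m$ for all pairs.
\end{lemma}

\begin{proof}
Suppose that one does, so that all $|C_{nk}|>1/2$. If three spins had $C_{12}C_{23}C_{13}<0$, some $t\in\{\pm1\}^3$ would make the three numbers $t_nt_kC_{nk}$ smaller than $-1/2$, contradicting Eq.~\eqref{eq:psd}. Thus $\sgn C_{nk}=s_ns_k$ for some signs $s_n$. Conjugating by $Z_n$ wherever $s_n=-1$ makes all correlations positive. In terms of the total spin $\mathbf J$,
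\[
\sum_{n<k}\hat C_{nk}=\mathbf J^2-J_z^2-\frac m2\preceq\frac{m^2}4-J_z^2\preceq\Big\lfloor\frac{m^2}4\Big\rfloor .
\]
The average correlation is therefore at most $\gamma_m$, a contradiction.
\end{proof}

It follows that $m$ points at mutual distance $\ell_0$ can be encoded if and only if $\sqrt\alpha\,e^{-\ell_0^2/4\eps^2}\le\gamma_m$. For sufficiency, superpose the Dicke state with the state without excitations. For the 3-simplex at $\alpha=1$, the condition is $\ell_0/\eps\ge2\sqrt{\ln(3/2)}\approx1.27$. The numerical estimate in~\cite{Ansel} is about $1.2$.

\begin{theorem}\label{th:large}
Fix $\alpha>1/4$, and let $m$ be the least integer with $\gamma_m^2<\alpha$. Consider a sample with $N\to\infty$ and $\eps\to0$.
\begin{enumerate}
\item[(i)] If $N\eps^{d(m-1)/m}\to\infty$, then with probability tending to one no state encodes the sample.
\item[(ii)] If $N\eps^{d(m-1)/m}\to0$ and $\alpha\ne\gamma_{m-1}^2$, then with probability tending to one a pure state encodes it.
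\end{enumerate}
\end{theorem}

The threshold is thus $\eps^{-d/2}$ for $\alpha>1$, then $\eps^{-2d/3}$ for $\frac49<\alpha<1$, then $\eps^{-4d/5}$ for $\frac9{25}<\alpha<\frac49$, and so on.

\begin{proof}
(i) Choose $r>0$ with $\sqrt\alpha\,e^{-r^2/4}>\gamma_m$. By Lemma~\ref{lem:mono}, a set of diameter at most $r\eps$ cannot contain $m$ encoded points. The manifold contains $\asymp\eps^{-d}$ disjoint sets of this kind, each of volume $\asymp\eps^d$. The expected number of them containing at least $m$ sample points is at least a constant times $\eps^{-d}\min(1,N\eps^d)^m$, which diverges. These events are pairwise negatively correlated, so Chebyshev's inequality proves the claim.

(ii) Put $\theta=\sqrt\alpha/\gamma_{m-1}<1$ and $\delta=(1-\theta)/2$. Fix an integer $R\ge1$, to be chosen below. Join two points when their distance is at most $R\eps$, and call the connected components clusters. The probability that some cluster has $m$ points or more is $O(N^m\eps^{d(m-1)})\to0$. Assume that none has.

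For a cluster of $j\ge2$ points, let $\tilde x_n\in\R^d$ be normal coordinates centered at one of its points. Take the Dicke state of these $j$ spins and rotate spin $n$ about the $z$ axis by the angle $\xi\cdot\tilde x_n$. This gives $C_{nk}=\gamma_j\cos\xi\cdot(\tilde x_n-\tilde x_k)$. Average over a centered Gaussian $\xi$ of covariance $I/2\eps^2$. Since $\gamma_j\ge\gamma_{m-1}$, a further mixture with the maximally mixed state gives
\[
C_{nk}=\gamma_{m-1}\,e^{-|\tilde x_n-\tilde x_k|^2/4\eps^2}.
\]
Leave isolated points maximally mixed. All these states have $\langle X_n\rangle=\langle Y_n\rangle=0$, so their tensor product has no correlation between clusters. Hence $\theta Q_N$ contains the array $M$ equal to $\sqrt\alpha\,e^{-|\tilde x_n-\tilde x_k|^2/4\eps^2}$ within clusters and to $0$ between them. (For $m=2$, $M=0$.)

It remains to bound the row sums of $|\sqrt\alpha K-M|$. Within a cluster, $\ell(x_n,x_k)^2=|\tilde x_n-\tilde x_k|^2+O(\eps^4)$, so these entries contribute $o(1)$. Every set of diameter $\eps$ contains fewer than $m$ points, and a ball of radius $(j+1)\eps$ is covered by $O((j+1)^d)$ such sets. The remaining entries therefore contribute $O(\sum_{j\ge R}(j+1)^de^{-j^2/4})$, with a constant independent of $R$. For large $R$ and small $\eps$, all row sums are at most $\delta/4$. Lemma~\ref{lem:tools}(b) gives $\sqrt\alpha K\in(\theta+\delta)Q_N=(1-\delta)Q_N$, and Lemma~\ref{lem:pure} applies.
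\end{proof}

\section{Small amplitude: classical geometry far below the Planck scale}\label{sec:small}

For $\alpha<1/4$, Lemma~\ref{lem:mono} gives no obstruction, and the threshold changes from a power to an exponential.

\begin{theorem}\label{th:small}
\begin{enumerate}
\item[(i)] Let $\Sigma$ and its metric be real analytic, and let $\alpha_0<1/4$. There are $a,\eps_0,N_0>0$ with the following property. For $\eps\le\eps_0$ and $0<\alpha\le\alpha_0$, every configuration of
\[
N\le\alpha^{-1}e^{a/\eps^2}
\]
points is encoded by a separable state. If $N\ge N_0$, it is also encoded by a pure state.
\item[(ii)] For every smooth $\Sigma$ there is $A>0$ with the following property. For $\eps\le1$, $0<\alpha\le1$ and
\[
N\ge\alpha^{-1}e^{A/\eps^2},
\]
the probability that some state encodes the sample is at most $\exp(-Ne^{-A/2\eps^2})$.
\end{enumerate}
\end{theorem}

\subsection{Construction of the states}

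The geometric input is the following theorem, proved in Appendix~\ref{app:field}.

\begin{theorem}\label{th:field}
Let $\Sigma$ be real analytic. There is $a_1>0$ such that, for all small $\eps$, there are a number $\Lambda=1+o(1)$ and a real kernel $L\in\Lambda\B$ with
\[
0\le L\le K,\qquad K-L\le e^{-a_1/\eps^2}\qquad\text{on }\Sigma\times\Sigma .
\]
\end{theorem}

The pointwise inequality $L\le K$ allows the error to be absorbed in the free signs of the postulate.

\begin{lemma}\label{lem:signs}
There is an absolute constant $\kappa>0$ with the following property. Let $L\in2\B$ be real, with $0\le L\le K$ and $K-L\le\tau\le1$. If $\alpha\le\kappa\min\{1,1/(N\sqrt\tau)\}$, then for any $N$ points there are signs $s_{nk}=s_{kn}$ such that $(\sqrt\alpha\,s_{nk}K_{nk})\in\tfrac12S_N$.
\end{lemma}

\begin{proof}
Choose the signs independently for $n<k$, with mean $L_{nk}/K_{nk}$. The array $W_{nk}=s_{nk}K_{nk}-L_{nk}$ is centered, and
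\[
|W_{nk}|\le2,\qquad\E W_{nk}^2=K_{nk}^2-L_{nk}^2\le2\tau,\qquad\E W_{nk}^4\le8\tau .
\]
Lata{\l}a's theorem~\cite{Latala} states that a matrix $V$ with independent centered entries satisfies, up to an absolute factor,
\[
\E\|V\|\lesssim\max_i\Big(\sum_j\E V_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E V_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E V_{ij}^4\Big)^{1/4}.
\]
Applied to the upper triangle of $W$, it gives $\E\|W\|=O(\sqrt N\tau^{1/4})$. The Frobenius norm satisfies $\E\|W\|_F=O(N\sqrt\tau)$. By Markov's inequality, some choice of signs obeys both bounds.

Put $\beta=\sqrt\alpha$, and take $\kappa\le1/256$. Then $|4\beta W_{nk}|\le1/2$. Since $|\sin t-t|\le|t|^3/6$,
\[
\|\sin(4\pi\beta W)\|\le4\pi\beta\|W\|+O(\beta^3\|W\|_F)=O(\sqrt\kappa).
\]
For small $\kappa$, Lemma~\ref{lem:tools}(c) gives $\beta W\in\tfrac14S_N$. Lemma~\ref{lem:tools}(a) gives $\beta L\in4\beta S_N\subset\tfrac14S_N$. Add the two arrays.
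\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}(i)]
Take $L$ from Theorem~\ref{th:field}. Put $\tau=e^{-a_1/\eps^2}$, $a=a_1/4$ and $\delta=\tfrac12-\sqrt{\alpha_0}$, so that $\alpha N\le\tau^{-1/4}$.

If $\alpha\le\kappa$, then $\alpha N\sqrt\tau\le\tau^{1/4}\le\kappa$ for small $\eps$. Lemma~\ref{lem:signs} gives an encoding array in $\tfrac12S_N\subset(1-\delta)S_N$.

If $\kappa<\alpha\le\alpha_0$, then $N\tau\le\tau^{3/4}/\kappa$. By Lemma~\ref{lem:tools}(a) and (b), for small $\eps$,
\[
\sqrt\alpha K=\sqrt\alpha L+\sqrt\alpha(K-L)\in\sqrt\alpha\,(2\Lambda+4N\tau)S_N\subset(1-\delta)S_N .
\]
In both cases Lemma~\ref{lem:pure} supplies the pure state.
\end{proof}

\subsection{Breakdown of the encoding}

The signs can be removed by squaring a Gram matrix entrywise, as in the theory of equiangular lines~\cite{LS}. Let $P=K^2=e^{-\sigma/\eps^2}$. If a state encodes the points, then the entrywise square of $I+C$ is $(1-\alpha)I+\alpha(P(x_n,x_k))$. By Eq.~\eqref{eq:psd} and the Schur product theorem,
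\begin{equation}\label{eq:schur}
I+\alpha\big(P(x_n,x_k)\big)_{n,k}\succeq0 .
\end{equation}
To exploit this, a quantitative form of the failure of positive definiteness studied in~\cite{DMO,Li,DMOS} is needed. It is proved in Appendix~\ref{app:neg}.

\begin{lemma}\label{lem:neg}
There is $A_1>0$ such that, for every $\eps\le1$, there are points $y_0,\dots,y_J\in\Sigma$ with $J\le A_1/\eps^2$ for which the matrix $(P(y_i,y_j))$ has an eigenvalue smaller than $-e^{-A_1/\eps^2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:small}(ii)]
Put $\tau=e^{-A_1/\eps^2}$, $r=\tau\eps/(4J+4)$ and $k=\lceil2/(\alpha\tau)\rceil$. Suppose that the sample contains $J+1$ disjoint groups of $k$ points, with group $j$ inside the ball of radius $r$ about $y_j$. Suppose also that some state encodes it.

Apply Eq.~\eqref{eq:schur} to vectors that are constant on each group and zero elsewhere. This gives $\bar P+(\alpha k)^{-1}I\succeq0$, where $\bar P_{ij}$ is the average of $P$ over groups $i$ and $j$. The function $t\mapsto e^{-t^2/2\eps^2}$ is $\eps^{-1}$-Lipschitz, so $|\bar P_{ij}-P(y_i,y_j)|\le2r/\eps$. The two matrices thus differ by at most $\tau/2$ in operator norm. Hence $(P(y_i,y_j))+\tau I\succeq0$, contradicting Lemma~\ref{lem:neg}.

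To find the groups, split the sample into $J+1$ blocks of $\lfloor N/(J+1)\rfloor$ points. The number of points of block $j$ in the $j$th ball is binomial, with mean at least $\mu=Ne^{-A_2/\eps^2}$ for some $A_2$ depending only on $\Sigma$. If $A$ is large enough, then $\mu\ge2k$. By Chernoff's bound, the groups fail to exist with probability at most $(J+1)e^{-\mu/8}$. For large $A$ this is at most $\exp(-Ne^{-A/2\eps^2})$.
\end{proof}

\section{The dense limit}\label{sec:dense}

The conjecture of~\cite{Ansel} can now be tested by increasing $N$ at fixed $\eps$.

\begin{theorem}\label{th:dense}
\begin{enumerate}
\item[(i)] Fix a closed smooth $\Sigma$ and $\eps\le1$. Let $\alpha_N$ be the supremum of the amplitudes at which a pure state encodes the first $N$ points of an infinite sample. Almost surely, for all large $N$,
\[
\frac\kappa N\le\alpha_N\le\frac{e^{A/\eps^2}}N .
\]
If $\Sigma$ is analytic and $\eps$ is small, $\kappa$ can be replaced by $e^{a/\eps^2}$.
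\item[(ii)] Fix $\eps>0$. Every finite subset of Euclidean space $\R^d$ is encoded by some state if and only if $\alpha\le1/4$. For $\alpha<1/4$ and $N\ge N_0(\alpha)$, the state can be taken pure.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For the lower bound, use Lemma~\ref{lem:signs} with $L=0$ and $\tau=1$, followed by Lemma~\ref{lem:pure}. The analytic improvement is Theorem~\ref{th:small}(i). For the upper bound, apply Theorem~\ref{th:small}(ii) with $\alpha=e^{A/\eps^2}/N$. The resulting probabilities are summable in $N$. The Borel--Cantelli lemma and monotonicity in $\alpha$ conclude the proof.

(ii) In Euclidean space $K\in\B$ by Bochner's theorem, so $\sqrt\alpha K\in2\sqrt\alpha\,S_N$. This proves sufficiency, and Lemma~\ref{lem:pure} gives purity. For $\alpha>1/4$, choose $m$ with $\gamma_m^2<\alpha$. Lemma~\ref{lem:mono} then excludes $m$ sufficiently close points.
\end{proof}

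On a closed manifold, the largest admissible correlation between nearby points is therefore of order $1/\sqrt N$, as conjectured. The mechanism differs from the one behind the numerical threshold of the simplex, which is the local constraint of Lemma~\ref{lem:mono}.

These results also constrain the matter sector of the model. Its Monte-Carlo Laplacian averages the scalar field over a distance $\eps$, and so needs $N\eps^d\gg1$. By Theorem~\ref{th:large}(i), a sample of that density cannot be encoded for fixed $\alpha>1/4$ and small $\eps$. By Theorem~\ref{th:small}(i), it can be encoded for $\alpha<1/4$ on an analytic manifold, with an exponentially large margin.

\section{Conclusion}\label{sec:concl}

The correlation postulate of~\cite{Ansel} has exact solutions, and the size at which they cease to exist has been determined. Above $\alpha=1/4$, monogamy breaks the encoding before the points reach Planck density. Below $\alpha=1/4$, a closed analytic geometry survives down to a mean spacing $\alpha^{1/d}\exp(-\Theta(\eps^{-2}))$, and Euclidean geometry survives at every spacing. A minimal length of order $\eps$ is therefore not a general consequence of the postulate.

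The following points are not settled here.
\begin{itemize}
\item The threshold is not determined at $\alpha=1/4$ on a closed manifold. At the values $\alpha=\gamma_j^2$, which include $\alpha=1$, it is only bracketed by the two neighboring powers in Theorem~\ref{th:large}.
\item The constants $a$ and $A$ do not match, and the exponential lower bound uses analyticity.
\item The results concern one spatial slice. They provide neither the gravitational Hamiltonian nor an encoding of the extrinsic curvature.
\end{itemize}

\appendix

\section{The geodesic Gaussian as the covariance of a bounded field}\label{app:field}

This appendix proves Theorem~\ref{th:field}. The kernel is written as a superposition of Gaussian wave packets, and the weight is shown to be positive by a complex saddle point. These are classical tools of analytic microlocal analysis~\cite{Sjostrand}; the estimates needed are derived below. The letter $c$ denotes positive constants depending only on $\Sigma$.

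\paragraph{Step 1: definition of the weight.}
A compact analytic Riemannian manifold has an analytic isometric embedding in some $\R^D$~\cite{Nash,GJ}. Fix one, and let $\Pi$ be the nearest-point projection onto $\Sigma$, which is analytic near $\Sigma$. For $z$ near $\Sigma$ and small $u$, define
\[
q(z,u)=\tfrac32\big[\ell(x',y')^2-|x'-y'|^2\big],\qquad x'=\Pi(z+\tfrac u2),\quad y'=\Pi(z-\tfrac u2).
\]
This function is analytic and even in $u$. It is $O(|u|^4)$, because geodesics of $\Sigma$ have bounded curvature in $\R^D$. By compactness it extends holomorphically, with the same properties, to a complex neighborhood of $\Sigma\times\{0\}$. Put $\lambda=1/6\eps^2$ and
\[
F(z,u)=e^{-\lambda(u\cdot u/2+q(z,u))}.
\]
For nearby $x,y\in\Sigma$, with $u=x-y$ and $z=(x+y)/2$, one has $K(x,y)=e^{-\lambda|u|^2}F(z,u)$.

Let $T$ be the closed $\rho$-neighborhood of $\Sigma$ in $\R^D$. For $z'\in T$ and $\zeta=(u,v)\in\mathbb C^{2D}$, put $h(\zeta)=q(z'+iv/2,u)$. Fix $\rho$ so small that, for all $z'\in T$, the function $h$ is holomorphic on $|\zeta|\le3\rho$ and satisfies
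\begin{equation}\label{eq:h}
|h|\le|u|^2/20,\qquad\|h''\|\le1/10
\end{equation}
there. Note also that $h=O(|u|^4)$ and $h''=O(|u|^2)$.

Let $0\le\chi\le1$ be smooth and radial on $\R^{2D}$, equal to $1$ for $|\zeta|\le\rho$ and to $0$ for $|\zeta|\ge2\rho$. For $\eta\in\R^D$ define
\[
\Phi(\zeta)=\tfrac12\zeta\cdot\zeta+h(\zeta)+i\eta\cdot u,\qquad
b(z',\eta)=\Big(\frac\lambda{2\pi}\Big)^{3D/2}\int_{\R^{2D}}\chi(\zeta)e^{-\lambda\Phi(\zeta)}\,d\zeta .
\]
Since $q$ is real on real arguments and even in $u$, one has $\overline{\Phi(\zeta)}=\Phi(-\zeta)$ for real $\zeta$. So $b$ is real. The substitution $u\to-u$ shows that it is even in $\eta$.

\paragraph{Step 2: positivity of the weight.}
Let $s=(s_u,s_v)\in\R^{2D}$ satisfy $|s|\le\rho/7$ and $\eta\cdot s_u\le\rho^2/56$. By Eq.~\eqref{eq:h}, for real $|\zeta|\le\rho$ and $t\in[0,1]$,
\begin{equation}\label{eq:re}
\operatorname{Re}\Phi(\zeta+its)\ge0.45|\zeta|^2-0.55|s|^2-t\,\eta\cdot s_u .
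\end{equation}
This is at least $0.4\rho^2$ when $|\zeta|=\rho$. By the divergence theorem, the $t$-derivative of $\int_{|\zeta|\le\rho}e^{-\lambda\Phi(\zeta+its)}d\zeta$ is an integral over that sphere. Also, $\operatorname{Re}\Phi\ge0.45\rho^2$ on the real shell $\rho\le|\zeta|\le2\rho$. Hence
\begin{equation}\label{eq:shift}
b(z',\eta)=\Big(\frac\lambda{2\pi}\Big)^{3D/2}\Big[\int_{|\zeta|\le\rho}e^{-\lambda\Phi(\zeta+is)}d\zeta+O(e^{-0.4\lambda\rho^2})\Big].
\end{equation}

Put $\eta_0=\rho/8$, and first let $|\eta|\ge\eta_0$. Take $s=(-\eta_0\eta/|\eta|,0)$. Eqs.~\eqref{eq:re} and~\eqref{eq:shift} give $b=O(\lambda^{3D/2}e^{-0.45\lambda\eta_0^2})$. Integration by parts in $u$, in the definition of $b$, gives $b=O(\lambda^{3D/2}|\eta|^{-2D-2})$. The geometric mean of these bounds yields
\begin{equation}\label{eq:tail}
\sup_{z'\in T}\int_{|\eta|\ge\eta_0}|b(z',\eta)|\,d\eta=O(e^{-c\lambda}).
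\end{equation}

Now let $|\eta|\le\eta_0$. The key fact is that $h(is)=q(z'-s_v/2,is_u)$ is real for real $s$, since $q$ is even in $u$. Therefore
\[
\Phi(is)=-\tfrac12|s|^2+h(is)-\eta\cdot s_u
\]
is real. By Eq.~\eqref{eq:h}, it is strictly concave on $|s|\le\rho$ and negative on the boundary, while it vanishes at $0$. It has an interior maximum at a point $s_*$, and the critical point equation gives $|s_*|\le|\eta|/0.9\le\rho/7$. The maximum value $\Psi$ satisfies
\[
0.45|\eta|^2\le\Psi\le|\eta|^2/1.8,\qquad\Psi=\tfrac12|\eta|^2+O(|\eta|^4).
\]
The lower bounds follow by evaluating at $s=(-\eta,0)$, and the upper bounds by completing the square.

The point $is_*$ is a critical point of the holomorphic function $\Phi$. The Hessian $H$ there is real, with $\|H-I\|\le1/10$ and $H=I+O(|\eta|^2)$. For real $|\zeta|\le\rho$, Taylor's formula gives
\[
\Phi(is_*+\zeta)-\Psi=\tfrac12\zeta^TH\zeta+O(|\zeta|^3),\qquad
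\operatorname{Re}\Phi(is_*+\zeta)-\Psi\ge0.45|\zeta|^2 .
\]
Use $s=s_*$ in Eq.~\eqref{eq:shift}. The error term there is negligible because $\Psi\le\rho^2/100$. Laplace's method gives, uniformly in $z'\in T$ and $|\eta|\le\eta_0$,
\[
b(z',\eta)=\Big(\frac\lambda{2\pi}\Big)^{D/2}\frac{e^{-\lambda\Psi}}{\sqrt{\det H}}\big(1+O(\lambda^{-1/2})\big).
\]
In particular, $b>0$ there for large $\lambda$. Let $b_-(\eta)$ and $b_+(\eta)$ be the minimum and maximum of $b$ over $z'\in T$. Substituting $\eta=\xi/\sqrt\lambda$ and using dominated convergence gives
\begin{equation}\label{eq:mass}
\int_{|\eta|\le\eta_0}b_\pm(\eta)\,d\eta\longrightarrow1\qquad(\lambda\to\infty).
\end{equation}

\paragraph{Step 3: reconstruction of the kernel.}
Let $w(x)=(2\lambda/\pi)^{D/4}e^{-\lambda|x|^2}$. Then
\begin{equation}\label{eq:ww}
w(x-z')w(y-z')=e^{-\lambda|u|^2/2}\,(2\lambda/\pi)^{D/2}e^{-2\lambda|z'-z|^2}.
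\end{equation}
For $|\eta|\le\eta_0$, set $b(z',\eta)=b_-(\eta)$ when $z'\notin T$. Define the real kernel
\[
L'(x,y)=\int_{|\eta|\le\eta_0}\int_{\R^D}b(z',\eta)\,w(x-z')w(y-z')\,e^{i\lambda\eta\cdot u}\,dz'\,d\eta .
\]
Let $x,y\in\Sigma$ with $|u|\le\rho/2$, so that $z$ is within $\rho/4$ of $\Sigma$. By Eqs.~\eqref{eq:tail}--\eqref{eq:ww}, restricting $z'$ to $T$ and then extending $\eta$ to $\R^D$ changes $L'$ by $O(e^{-c\lambda})$. Fourier inversion gives
\[
\int_{\R^D}b(z',\eta)e^{i\lambda\eta\cdot u}d\eta=\Big(\frac\lambda{2\pi}\Big)^{D/2}\int\chi(u,v)\,e^{-\lambda|v|^2/2}F(z'+iv/2,u)\,dv .
\]
In the variable $\omega=z'-z+iv/2\in\mathbb C^D$, what remains is $e^{-\lambda|u|^2/2}$ times the integral of $\mathbf 1_T(z')\chi(u,v)F(z+\omega,u)$ against the probability density $(2\lambda/\pi)^De^{-2\lambda|\omega|^2}$. On the ball $|\omega|\le\rho/4$ both cutoffs equal $1$, and the mean value property of holomorphic functions applies. Outside this ball the mass is $O(e^{-c\lambda})$, and the integrand has modulus at most $1$ by Eq.~\eqref{eq:h}. So, for some $c_1>0$,
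\begin{equation}\label{eq:Lprime}
L'=K'+O(e^{-c_1\lambda})\quad\text{for }|u|\le\rho/2,\qquad K':=e^{-\lambda|u|^2/2}F(z,u).
\end{equation}

\paragraph{Step 4: the bound on the field.}
Write $b=b_-+(b-b_-)$ in $L'$. The first term contributes $e^{-\lambda|u|^2/2}\int b_-e^{i\lambda\eta\cdot u}d\eta$, which lies in $(\int b_-)\B$.

For the second term, fix $\eta$ and put $g(z')=b(z',\eta)-b_-(\eta)\ge0$. Let $z_j=\lambda^{-1/2}(j+t)$ for $j\in\mathbb Z^D$, with $t$ uniform in $[0,1)^D$. With independent uniform signs $\varsigma_j$, define
\[
f(x)=\lambda^{-D/4}e^{i\lambda\eta\cdot x}\sum_j\varsigma_j\sqrt{g(z_j)}\,w(x-z_j).
\]
Then
\[
\E f(x)\overline{f(y)}=e^{i\lambda\eta\cdot u}\int g(z')w(x-z')w(y-z')\,dz',\qquad|f|^2\le M_D\,(b_+-b_-)(\eta),
\]
where $M_D=(2/\pi)^{D/2}\sup_t(\sum_je^{-|j+t|^2})^2$ depends only on $D$. Integrating over $\eta$ and using Eq.~\eqref{eq:mass},
\[
L'\in\Lambda\B,\qquad\Lambda=\int b_-+M_D\int(b_+-b_-)\longrightarrow1 .
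\]

\paragraph{Step 5: pointwise domination.}
Fix $0<r\le\rho/4$ with $5r^2\le c_1/2$. For $|u|\le2r$, Eq.~\eqref{eq:h} gives $e^{-5\lambda r^2}\le K'\le1$. By Eq.~\eqref{eq:Lprime}, $|L'/K'-1|\le\nu$ there, with $\nu=O(e^{-c_1\lambda/2})$.

Let $w_r$ be $w$ restricted to the ball of radius $r$, and put $G(u)=\int w_r(x-z')w_r(y-z')dz'$. This function is continuous and positive definite with $G(0)\le1$, so $G\in\B$. It vanishes for $|u|>2r$, it is nonnegative, and
\[
0\le e^{-\lambda|u|^2/2}-G(u)\le2\|w-w_r\|_2=O(e^{-c\lambda}).
\]
Set $L=L'G/(1+\nu)$, which lies in $\Lambda\B$. For $|u|\le2r$ one has $K=K'e^{-\lambda|u|^2/2}$, and therefore
\[
0\le(1-2\nu)K'G\le L\le K'G\le K,\qquad K-L=O(e^{-c\lambda}).
\]
For $|u|>2r$ one has $L=0$, and $K\le e^{-6\lambda r^2}$ since $\ell\ge|u|$. This proves Theorem~\ref{th:field}.\qed

\section{A negative eigenvalue along a geodesic}\label{app:neg}

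This appendix proves Lemma~\ref{lem:neg}. Choose an integer $B\ge2$ such that $2/B$ is at most the injectivity radius. Let $n=\lceil M/\eps^2\rceil$, with $M\ge3$ to be fixed, and put $J=nB$ and $h=2/J$. Let $y_j$ be the point at time $jh$ on a unit-speed geodesic. Then $\ell(y_i,y_j)=|i-j|h$ whenever $|i-j|\le n$. Define
\[
\phi_j=e^{-j^2h^2/2\eps^2}=\E e^{ijh\xi},\qquad
\vartheta=\frac{2nh^2}{\eps^2}=\frac8{nB^2\eps^2},\qquad\tau=(\vartheta/4)^n,
\]
where $\xi$ is a centered Gaussian variable of variance $\eps^{-2}$. Fix $M$, depending only on $B$, so large that $2^B\sqrt\vartheta\le1/e$. Since $\vartheta\ge8/((M+1)B^2)$, there is $A_1$ with $\tau\ge e^{-A_1/\eps^2}$ and $J\le A_1/\eps^2$.

Suppose that $(P(y_i,y_j))+\tau I\succeq0$. It is then the Gram matrix of vectors $v_0,\dots,v_J$. Let $\Delta$ be the forward difference in $j$. One has $\E|e^{ih\xi}-1|^{2n}\le h^{2n}\E\xi^{2n}\le\vartheta^n$. Hence, for $0\le j\le J-n$,
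\[
\|\Delta^nv_j\|^2=\E|e^{ih\xi}-1|^{2n}+\tau\binom{2n}n\le2\vartheta^n,\qquad|\Delta^n\phi_j|\le\vartheta^{n/2}.
\]
For $1\le j\le J$, put $r_j=P(y_0,y_j)-\phi_j=\langle v_0,v_j\rangle-\phi_j$. Since $\|v_0\|^2\le2$, the Cauchy--Schwarz inequality gives $|\Delta^nr_j|\le3\vartheta^{n/2}$. Moreover $r_1=\dots=r_n=0$. The discrete Taylor formula yields
\[
|r_J|=\Big|\sum_{j=1}^{J-n}\binom{J-1-j}{n-1}\Delta^nr_j\Big|\le3\cdot2^J\vartheta^{n/2}\le3e^{-n}\le3e^{-3/\eps^2}.
\]
On the other hand, $Jh=2$ while $\ell(y_0,y_J)\le1$. So
\[
r_J\ge e^{-1/2\eps^2}-e^{-2/\eps^2}\ge\tfrac12e^{-1/2\eps^2}.
\]
The two bounds are incompatible for $\eps\le1$, since $e^{5/2}>6$. The matrix therefore has an eigenvalue smaller than $-\tau$.\qed

\section{From mixed states to pure states}\label{app:pure}

This appendix proves Lemma~\ref{lem:pure}. Random phases give approximate mean values, as in typicality arguments~\cite{BG}. A fixed point then makes them exact.

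Let $C\in(1-\delta)Q_N$, $\theta=1-\delta/2$ and $p=\binom N2$. Index the pairs by $e$, and let $\mathbf 1_e$ be the array equal to $1$ at $e$ and to $0$ elsewhere. Bell states show that $\pm\mathbf 1_e\in Q_N$. Hence $C\pm\frac\delta2\mathbf 1_e\in\theta Q_N$.

Consider the channel that keeps each spin with probability $\sqrt\theta$ and otherwise replaces it by $I/2$. It multiplies all correlations by $\theta$. Expanding over the set of kept spins shows that each output has operator norm at most $\Omega=((1+\sqrt\theta)/2)^N$. There are thus $2p$ states $\rho_j$, indexed by $j=(e,\pm)$, with correlations $C\pm\frac\delta2\mathbf 1_e$ and with $\|\rho_j\|\le\Omega$.

Diagonalize $\rho_j=\sum_ar_{ja}|j,a\rangle\langle j,a|$, and put $\psi_j=\sum_a\sqrt{r_{ja}}\,e^{i\varphi_{ja}}|j,a\rangle$ with independent uniform phases. For a Hermitian $O$ with $\|O\|\le2$, orthogonality of the phase factors gives
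\[
\E\,\big|\langle\psi_i|O|\psi_j\rangle-\delta_{ij}\Tr\rho_jO\big|^2\le\Tr(\rho_iO\rho_jO)\le4\Omega .
\]
Apply this to the identity and to the $p$ operators $O_e=\hat C_e-C_eI$. There are $4p^2(p+1)$ deviations in all, and $\Omega$ is exponentially small in $N$. For $N\ge N_0(\delta)$, some choice of phases makes every deviation smaller than $\delta/8p^2$.

For $t\in[-1,1]^p$ define
\[
\psi(t)=\sum_e\Big(\sqrt{\tfrac{1+t_e}2}\,\psi_{e,+}+\sqrt{\tfrac{1-t_e}2}\,\psi_{e,-}\Big).
\]
Then $\|\psi(t)\|^2\ge p-\delta/2>0$, and
\[
\langle\psi(t)|O_e|\psi(t)\rangle=\tfrac\delta2\big(t_e-R_e(t)\big),
\]
where $R_e$ is real and continuous with $|R_e|\le1$. By Brouwer's theorem, $R=(R_e)$ has a fixed point $t$ in the cube. The normalized vector $\psi(t)$ has exactly the correlations $C$.\qed

\end{document}
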